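\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity sequences of analytic diffeomorphisms]{On the rigidity sequences of real-analytic weakly mixing diffeomorphisms of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be irrational and let $\{m_l\}$ be any sequence of integers with $m_l\alpha\to0$ modulo $1$. We construct a weakly mixing, area preserving, real-analytic diffeomorphism of $\T^2$ that is rigid along $\{m_l\}$. It is minimal, uniquely ergodic and of rank one. No growth or Diophantine condition is needed, and the dimension is the least possible.

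The construction also covers the rigidity sequences of odometers, and some sequences along which no nontrivial rotation is rigid. We determine exactly which finite sets of accumulation points of $m_l\alpha$ can replace the limit $0$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and let $\norm{x}$ be the distance from $x$ to $\Z$. The Haar probability measure of $\T^d$ is $\lambda$, and $R_\omega$ is the translation by $\omega$. A probability preserving transformation $T$ is \emph{rigid} along a sequence of integers $\{m_l\}_{l\in\N}$ if $f\circ T^{m_l}\to f$ in $L^2$ for all $f\in L^2$.

Let $\Lambda\subset\T$ be either $\Z\alpha$, with $\alpha$ irrational, or $\Q/\Z$. We consider sequences such that
\[
(\star)\qquad \Big\{\theta\in\Lambda:\ \limsup_{l\to\infty}\norm{m_l\theta}<\eps\Big\}\ \text{ is dense in $\T$ for every $\eps>0$.}
\]
If $\norm{m_l\alpha}\to0$, then $(\star)$ holds with $\Lambda=\Z\alpha$. Our results are the following.

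\begin{thm}\label{th1}
Let $d\ge2$ and let $\{m_l\}$ satisfy $(\star)$. Then there is a real-analytic diffeomorphism $T$ of $\T^d$, preserving $\lambda$, which is weakly mixing and rigid along $\{m_l\}$. It can be chosen minimal, uniquely ergodic, of rank one, and arbitrarily close to any given translation in the analytic topology.
\end{thm}

\begin{thm}\label{th2}
Let $\alpha\in\R\setminus\Q$ and $\beta_1,\dots,\beta_r\in\R$, $r\ge1$. Call $\{m_l\}$ admissible if every accumulation point of $m_l\alpha$ in $\T$ is one of the $\beta_i$.
\begin{itemize}
\item[(a)] If $\alpha\notin\Q+\Q\beta_1+\dots+\Q\beta_r$, then every admissible sequence satisfies $(\star)$, so Theorem \ref{th1} applies to it. If in addition some $\beta_i$ is irrational, there is an increasing admissible sequence such that $m_l\theta\to0$ in $\T$ only for $\theta=0$.
\item[(b)] If $\alpha\in\Q+\Q\beta_1+\dots+\Q\beta_r$, there is an increasing admissible sequence along which no aperiodic transformation is rigid.
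\end{itemize}
\end{thm}

An ergodic transformation with discrete spectrum on a nonatomic space has an infinite group of eigenvalues $e(\theta)$. Rigidity along $\{m_l\}$ forces $m_l\theta\to0$ for each of them. Either one such $\theta$ is irrational, or they form a dense subgroup of $\Q/\Z$. In both cases $(\star)$ holds, and we obtain the following.

\begin{corr}\label{cor1}
Every rigidity sequence of an ergodic transformation with discrete spectrum on a nonatomic space is a rigidity sequence of a weakly mixing, strictly ergodic, rank one, area preserving real-analytic diffeomorphism of $\T^2$.
\end{corr}

The dimension cannot be lowered, since a diffeomorphism of the circle that preserves $\lambda$ is an isometry.

Bergelson, del Junco, Lema\'nczyk and Rosenblatt \cite{BJLR} asked whether such a sequence is a rigidity sequence of \emph{some} weakly mixing system. Adams \cite{A} showed that it is, by cutting and stacking. Fayad and Thouvenot \cite[Theorem 1]{FT} gave a spectral proof: when $\norm{m_l\alpha}\to0$, they construct a continuous probability measure $\mu$ on $\T$ with $\int\norm{m_l\theta}\,d\mu(\theta)\to0$, and then pass to a Gaussian system. Their theorem is contained in Theorem \ref{th1}, as one sees by taking the spectral measure of a unit vector of zero mean. More general criteria for the existence of $\mu$, based on density conditions, are due to Badea and Grivaux \cite{BG} and to Badea, Grivaux and Matheron \cite{BGM}. We claim no novelty for the mere existence of $\mu$ under $(\star)$. The systems produced in these works are abstract, and our purpose is to replace them by analytic maps of a surface.

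The closest result for diffeomorphisms is that of Kunde \cite{K}. He obtains weakly mixing diffeomorphisms of $\T^2$ that are even uniformly rigid along $\{m_l\}$, provided the sequence grows very fast. His conditions are met, for $m_1$ large, if $m_{l+1}\ge m_l^{m_l}$ in the smooth case, and if $m_{l+1}\ge m_l^{15}\exp(m_l^7\exp(m_l^6))$ in the analytic case. Theorem \ref{th1} gives rigidity in $L^2$ only. On the other hand, it applies to the Fibonacci numbers, to the powers of $2$, and to $\{m\geq 1:\norm{m\alpha}<\epsilon(m)\}$, however slowly $\epsilon(m)$ tends to $0$.

Fayad and Kanigowski \cite{FK} found rigidity sequences of weakly mixing systems along which no irrational rotation is rigid. By Theorem \ref{th2}(a), this phenomenon occurs for analytic diffeomorphisms of $\T^2$. We do not reach all rigidity sequences: the Bohr dense ones of Griesmer \cite{G} violate $(\star)$, and we leave open whether they have analytic realizations on $\T^2$.

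The proof uses approximation by conjugation \cite{AK}, with analytic shears as in \cite{FS,BK}. From \cite{FT} we borrow the principle of changing the frequencies of a small amount of mass at a time, on separated time scales. The difficulty is that a perturbation of the translation vector moves all the mass at once. We overcome it by changing the conjugacy, without changing the map, so that it nearly depends on one coordinate alone. The other coordinates can then be set in motion with almost no effect, uniformly in time. A further shear makes this motion felt on a prescribed small proportion of the torus.

\section{Proof of Theorem \ref{th1}}

Fix $d\geq2$, $\Lambda$ and $\{m_l\}$ satisfying $(\star)$. Put $\ell(\theta)=\limsup_l\norm{m_l\theta}$. On $\T^d$ we use the distance $\dist(\xi,\xi')=\max_i\norm{\xi_i-\xi_i'}\le\frac12$, and on integer vectors the maximum norm. Points of $\T^d$ are written $(x,y)$, with $x\in\T$ and $y=(y_1,\dots,y_{d-1})$.

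Let $\mathcal D$ be the set of $\lambda$-preserving diffeomorphisms of $\T^d$, homotopic to the identity, whose lifts and inverse lifts extend to entire maps of $\C^d$. The \emph{analytic topology} on $\mathcal D$ is that of locally uniform convergence on $\C^d$ of suitably chosen lifts and of their inverses. It is completely metrizable.

Let $\mathcal G$ be the group generated by $SL_d(\Z)$ and the shears
\[
h_p(x,y)=(x+p(y),y),
\]
where $p$ is a real trigonometric polynomial. Elements of $\mathcal G$ preserve $\lambda$ and have entire lifts. Hence, for $H\in\mathcal G$, the map $\omega\mapsto HR_\omega H^{-1}$ is continuous from $\T^d$ to $\mathcal D$. The shears commute with every $R_{(t,0)}$. Every measurable $c:\T^{d-1}\to\T$ is a limit in measure of real trigonometric polynomials taken modulo $1$.

\medskip
We first attach a numerical quantity to each of the properties sought.

\emph{Rigidity.} For $T\in\mathcal D$ set
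\[
D_T(n)=\int\dist(T^n\xi,\xi)\,d\lambda(\xi),\qquad \Delta(T)=\limsup_{l\to\infty}D_T(m_l).
\]
If $\Delta(T)=0$, then $f\circ T^{m_l}\to f$ in $L^2$ for Lipschitz $f$, so $T$ is rigid along $\{m_l\}$. For $H\in\mathcal G$ define the continuous function
\[
\Psi_H(\zeta)=\int\dist\big(H(\xi+\zeta),H(\xi)\big)\,d\lambda(\xi),\qquad\zeta\in\T^d .
\]
If $T=HR_\omega H^{-1}$, then $D_T(n)=\Psi_H(n\omega)$.

\emph{Weak mixing and unique ergodicity.} For a homeomorphism $T$ of a torus and a continuous function $u$, set
\[
W(u,T)=\lim_{n\to\infty}\ \sup_{\tau,\xi}\Big|\frac1n\sum_{k=0}^{n-1}e(-k\tau)\,u(T^k\xi)\Big| .
\]
By subadditivity, the limit exists and is an infimum. So $W$ is upper semicontinuous in $T$. In $u$ it is a seminorm, bounded by $\|u\|_\infty$. For a trigonometric polynomial $U$ we have
\begin{equation}\label{W}
W(U,R_\omega)=\max_{\sigma\in\T}\|P_\sigma U\|_\infty,\qquad
P_\sigma U(\xi)=\sum_{k\cdot\omega=\sigma}\widehat U(k)\,e(k\cdot\xi).
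\end{equation}
Indeed, the average above is a finite sum of the $P_\sigma U$ with coefficients $\frac1n\sum_{k<n}e(k(\sigma-\tau))$. For large $n$, all these coefficients but at most one are small, uniformly in $\tau$. The remaining one has modulus at most $1$, and equals $1$ when $\tau=\sigma$.

\emph{Rank one.} Let $\operatorname{r}(T)$ be the infimum of
\[
1-h\lambda(B)+\sum_{i=0}^{h-1}\int_{T^iB}\dist(\xi,z_i)\,d\lambda(\xi)
\]
over all towers of disjoint measurable sets $B,TB,\dots,T^{h-1}B$ and all points $z_i\in\T^d$. If $\operatorname{r}(T)=0$, there is a sequence of towers along which every Lipschitz function is approximated in $L^1$ by combinations of the indicators of the levels. Thus $T$ has rank one. The function $\operatorname{r}$ is upper semicontinuous on $\mathcal D$. Indeed, for $S$ close to $T$, the set $B\setminus\bigcup_{0<i<h}S^{-i}B$ is the base of a tower for $S$ whose levels are close in measure to the $T^iB$.

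\begin{definition}
An \emph{$\eps$-model} of $T\in\mathcal D$ is a triple $(H,a,g)$, with $H\in\mathcal G$, $a\in\Lambda\setminus\{0\}$ and $g:\T\to\T^d$ continuous, such that $T=HR_{(a,0)}H^{-1}$ and
\begin{equation}\label{model}
\int_{\T^{d-1}}\sup_{x}\dist\big(H(x,y),g(x)\big)\,dy<\eps .
\end{equation}
\end{definition}

Given a model, we put
\[
\Phi(t)=\int_\T\dist\big(g(x+t),g(x)\big)\,dx,\qquad
\varrho(H,a)=\sup_{t\in\T}\ \inf_{n\in\Z}\Psi_H(t+na,0).
\]
The quantity $\varrho$ is needed only for the rank one property. It vanishes when $a$ is irrational. By \eqref{model},
\begin{equation}\label{Phi}
|\Psi_H(t,s)-\Phi(t)|\le2\eps\qquad\text{for all }(t,s)\in\T\times\T^{d-1}.
\end{equation}

\begin{definition}
A vector $\omega=(a,b)\in\Lambda\times\Lambda^{d-1}$ is \emph{$K$-generic} if $a\ne0$ and $na+j\cdot b\neq0$ in $\T$ for all $n\in\Z$, $j\in\Z^{d-1}$ with $|n|\le K$ and $0<|j|\le K$.
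\end{definition}

Given $a\ne0$, one obtains a $K$-generic vector by choosing $b_1,\dots,b_{d-1}$ in turn, each outside a finite set.

\begin{lemma}\label{lem1}
For every $H\in\mathcal G$ and $\eps>0$ there is $K$ with the following property. If $\omega$ is $K$-generic, then $HR_\omega H^{-1}$ has an $\eps$-model $(H',a',g')$ with
\[
\varrho(H',a')\le\sup_{\zeta\in\T^d}\inf_{n\in\Z}\Psi_H(\zeta+n\omega).
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $H$ maps points at distance less than $\delta$ to points at distance less than $\eps/2$.

Finitely generated subgroups of $\Lambda$ are cyclic. So $\omega=a'v$, with $a'\in\Lambda\setminus\{0\}$ and $v\in\Z^d$ primitive. We claim that $k\cdot v\neq0$ whenever $0<|k|\le K$. Write $k=(n,j)$. If $j\neq0$, then $k\cdot\omega\ne0$, hence $k\cdot v\ne0$. If $j=0$, then $k\cdot v=nv_1$, and $v_1\ne0$ because the first coordinate of $\omega$ is nonzero.

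Thus the Haar measure of the circle $\{tv:t\in\T\}$ has the same Fourier coefficients as $\lambda$ up to order $K$. If $K$ is large in terms of $\delta$, every coset of this circle therefore meets the open ball of radius $\delta$ around $0$.

Take $A\in SL_d(\Z)$ with first column $v$. The sets $A(\T\times\{y\})$ are cosets of the circle, so there is a measurable $c:\T^{d-1}\to\T$ with $\dist(A(c(y),y),0)<\delta$ for all $y$. Since $A(x+c(y),y)=xv+A(c(y),y)$, the curve $g'(x)=H(xv)$ satisfies
\[
\dist\big(HA(x+c(y),y),g'(x)\big)<\eps/2\qquad\text{for all }x,y.
\]
If the trigonometric polynomial $p$ is close enough to $c$ in measure, then $H'=HAh_p$ and $g'$ satisfy \eqref{model}. Finally, $Ah_p$ conjugates $R_{(t,0)}$ to $R_{tv}$. Hence $H'R_{(a',0)}H'^{-1}=HR_\omega H^{-1}$ and $\Psi_{H'}(t+na',0)=\Psi_H(tv+n\omega)$, which gives the bound on $\varrho$.
\end{proof}

\begin{lemma}\label{lem2}
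If $(H,a,g)$ is an $\eps$-model of $T$, then $\operatorname{r}(T)\le\varrho(H,a)+3\eps$.
\end{lemma}

\begin{proof}
A tower for $R_a$ with base $B\subset\T$ gives a tower for $T$ with base $H(B\times\T^{d-1})$. By \eqref{model}, it is enough to find towers for $R_a$ and points $z_i$ for which
\begin{equation}\label{tower}
1-h\lambda(B)+\sum_{i=0}^{h-1}\int_{B+ia}\dist(g(x),z_i)\,dx
\end{equation}
has infimum at most $\varrho(H,a)+2\eps$. If $a$ is irrational, the infimum is $0$, because irrational rotations have rank one \cite{J} and $g$ is continuous.

Suppose $a$ has order $q$. By \eqref{Phi}, there is a measurable fundamental domain $F$ of $R_a$ on which $\Phi\le\varrho(H,a)+2\eps$. Take $h=q$, $B=x_0+F$ and $z_i=g(x_0+ia)$. The average of \eqref{tower} over $x_0\in\T$ is $q\int_F\Phi\le\varrho(H,a)+2\eps$, so some $x_0$ is suitable.
\end{proof}

The next lemma is the inductive step.

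\begin{lemma}\label{lem3}
Let $\eps,\eps',\eta\in(0,\frac12]$ and let $(H,a,g)$ be an $\eps$-model of $T$. Let $\mathcal F$ be a finite set of $1$-Lipschitz functions of zero mean on $\T^d$. Every neighborhood of $T$ in $\mathcal D$ contains a map $T'$ with an $\eps'$-model $(H',a',g')$ such that
\begin{itemize}
\item[(1)] $D_{T'}(m_l)\le\max\{D_T(m_l)+\eps,\ \Delta(T)+\eta+7\eps\}$ for every $l$;
\item[(2)] $\Delta(T')\le(1-\eta)\Delta(T)+9\eps$;
\item[(3)] $W(u,T')\le(1-\eta)W(u,T)+9\eps$ for every $u\in\mathcal F$;
\item[(4)] $\varrho(H',a')\le(1-\eta)\varrho(H,a)+9\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Construction of $T'$.} For $u\in\mathcal F$, \eqref{model} gives $|\int u\circ g|<\eps$. So there is a trigonometric polynomial $G_u$ on $\T$, of zero mean, with $\|u\circ g-G_u\|_\infty<\eps$. Let $K_0$ bound the degrees of the $G_u$. Choose $\kappa>0$ such that $\Phi(t)<\eps$ for $\norm t<\kappa$. Then choose an integer $N$ with
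\[
N>\max(2K_0,1/\kappa),\qquad \ell(Na)<\eps .
\]
If $\Lambda=\Q/\Z$, a large multiple of the order of $a$ will do. If $\Lambda=\Z\alpha$ and $a=k\alpha$, then $(\star)$ provides arbitrarily large $N$ with $\ell(N\alpha)<\eps/|k|$.

Let $\varphi(y_1)$ be $1$ if $Ny_1\in[0,\eta]$ modulo $1$, and $0$ otherwise. Define $c:\T^{d-1}\to\T$ by
\[
c(y)=y_1\ \text{ if }\varphi(y_1)=1,\qquad c(y)=0\ \text{ if }\varphi(y_1)=0 .
\]
If the trigonometric polynomial $p$ is close enough to $c$ in measure, then $H_*=Hh_p$ satisfies
\begin{equation}\label{star}
\int\sup_x\dist\big(H_*(x,y),g(x+c(y))\big)\,dy<2\eps .
\end{equation}
Fix such a $p$, and note that $T=H_*R_{(a,0)}H_*^{-1}$. We shall take
\[
T'=H_*R_\omega H_*^{-1},\qquad\omega=(a,b),
\]
where $\omega$ is $K$-generic, $b$ is close to $0$, and
\begin{equation}\label{b}
\ell(a+b_1)<\eps/N .
\end{equation}
By $(\star)$, the $b_1\in\Lambda$ satisfying \eqref{b} are dense in $\T$. So for every $K$ there are such vectors $\omega$ with $b$ arbitrarily close to $0$. For $b$ small, $T'$ lies in the given neighborhood. For $K$ large, Lemma \ref{lem1} gives an $\eps'$-model $(H',a',g')$ of $T'$. Below we impose finitely many further conditions on the size of $K$ and the smallness of $b$. They depend only on objects already fixed.

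\smallskip
\emph{Two estimates.} By \eqref{star}, for all $(t,s)\in\T\times\T^{d-1}$,
\[
\Psi_{H_*}(t,s)\le\int\Phi\big(t+c(y+s)-c(y)\big)\,dy+4\eps .
\]
Outside a set of measure at most $2\eta$ we have $c(y+s)=c(y)=0$. Since $\Phi\le\frac12$, this gives
\begin{equation}\label{E1}
\Psi_{H_*}(t,s)\le\Phi(t)+\eta+4\eps\qquad\text{for all }(t,s).
\end{equation}
Suppose now that $\norm{t+s_1}<\kappa$ and $\norm{Ns_1}<2\eps$. The set where $\varphi(y_1+s_1)\neq\varphi(y_1)$ has measure at most $4\eps$, and contributes at most $2\eps$ to the integral. Where both values are $1$, the integrand is $\Phi(t+s_1)<\eps$. Where both are $0$, the integrand is $\Phi(t)$, and this set has measure at most $1-\eta$. Therefore
\begin{equation}\label{E2}
\Psi_{H_*}(t,s)\le(1-\eta)\Phi(t)+7\eps\quad\text{if }\norm{t+s_1}<\kappa,\ \norm{Ns_1}<2\eps .
\end{equation}

\smallskip
\emph{Proof of (1) and (2).} By \eqref{Phi}, $\limsup_l\Phi(m_la)\le\Delta(T)+2\eps$. Fix $L$ such that $\Phi(m_la)\le\Delta(T)+3\eps$ for $l>L$. For these $l$, (1) follows from \eqref{E1}, whatever the value of $b$. For $l\le L$, it holds by continuity if $b$ is small enough.

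For large $l$, the point $(t,s)=m_l\omega$ satisfies $\norm{t+s_1}<\eps/N<\kappa$ by \eqref{b}. It also satisfies $\norm{Ns_1}\le N\norm{t+s_1}+\norm{m_lNa}<2\eps$. So (2) follows from \eqref{E2}.

\smallskip
\emph{Proof of (3).} Fix $u\in\mathcal F$ and write $G=G_u$. For continuous functions on $\T$, write $w(\cdot)=W(\cdot,R_a)$. By \eqref{model}, there is $y$ with $\sup_x|u\circ H(x,y)-G(x)|<2\eps$. The circle $\T\times\{y\}$ is invariant under $R_{(a,0)}$, so
\[
w(G)\le W(u,T)+2\eps .
\]
For a function $V$ on $\T^d$ and $j\in\Z^{d-1}$, put $V_j(x)=\int V(x,y)e(-j\cdot y)\,dy$. Consider
\[
V(x,y)=G(x+c(y))=(1-\varphi(y_1))\,G(x)+\varphi(y_1)\,G(x+y_1).
\]
Then $V_j=0$ unless $j=(j_1,0,\dots,0)$, in which case
\[
V_j(x)=\widehat{(1-\varphi)}(j_1)\,G(x)+\sum_{0<|n|\le K_0}\widehat G(n)\,\widehat\varphi(j_1-n)\,e(nx).
\]
The Fourier coefficients of $1-\varphi$ and of $\varphi$ vanish outside $N\Z$, and are bounded by $1-\eta$ and $\eta$ respectively. Recall that $N>2K_0$. If $N$ divides $j_1$, the sum over $n$ vanishes. Otherwise the first term vanishes, and the sum has at most one nonzero term. By \eqref{W}, $|\widehat G(n)|\le w(G)$. Since $\eta\le1-\eta$, we get in every case
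\[
w(V_j)\le(1-\eta)\,w(G).
\]

Choose a trigonometric polynomial $U$ with $\|u\circ H_*-U\|_\infty<\eps$. By \eqref{star}, $\|U_j-V_j\|_\infty<4\eps$ for every $j$, so that
\[
w(U_j)\le(1-\eta)W(u,T)+6\eps .
\]
Take $K$ at least twice the degree of $U$. By genericity, two frequencies $(n,j)$ and $(n',j')$ of $U$ with $na+j\cdot b=n'a+j'\cdot b$ have $j=j'$. Thus each nonzero $P_\sigma U$ has the form $e(j\cdot y)\,(P_{\sigma-j\cdot b}U_j)(x)$ for a single $j$, where the last projection refers to $R_a$. By \eqref{W}, $W(U,R_\omega)\le\max_jw(U_j)$. Since $W(u,T')\le W(U,R_\omega)+\eps$, (3) follows.

\smallskip
\emph{Proof of (4).} If $\Lambda=\Z\alpha$, then $a'$ is irrational and $\varrho(H',a')=0$. Otherwise let $q$ be the order of $a$, and take $K\ge qN/\eps$. Then $qb_1$ has order greater than $N/\eps$.

Let $\zeta\in\T^d$. By \eqref{Phi}, there is $n$ such that $(t,s)=\zeta+n\omega$ satisfies $\Phi(t)\le\varrho(H,a)+2\eps$. Pick $s'\in\frac1N\Z$ with $\norm{t+s'}\le\frac1{2N}$. Adding a multiple of $q$ to $n$ leaves $t$ unchanged, and allows us to arrange that $\norm{s_1-s'}<\eps/N$. Then \eqref{E2} applies and gives
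\[
\Psi_{H_*}(\zeta+n\omega)\le(1-\eta)\varrho(H,a)+9\eps .
\]
Now (4) follows from the bound in Lemma \ref{lem1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix a complete metric on $\mathcal D$ and an open neighborhood $\mathcal U$ of the given translation. Enumerate as $u_0,u_1,\dots$ the nontrivial characters of $\T^d$, each multiplied by a positive constant that makes it $1$-Lipschitz. Put
\[
\eps_j=2^{-j-1},\qquad\eta_j=\frac1{j+2},\qquad j\ge0 .
\]
Since $\Lambda$ is dense, Lemma \ref{lem1} with $H=\mathrm{id}$ gives a translation $T_0\in\mathcal U$ with an $\eps_0$-model.

Suppose that $T_j$ and an $\eps_j$-model $(H_j,a_j,g_j)$ have been constructed. By upper semicontinuity, there is a closed neighborhood $\mathcal U_j$ of $T_j$, of diameter less than $\eps_j$, such that
\begin{equation}\label{usc}
\operatorname{r}(S)\le\operatorname{r}(T_j)+\eps_j,\qquad W(u_i,S)\le W(u_i,T_j)+\eps_j
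\end{equation}
for all $S\in\mathcal U_j$ and $i\le j$. We take $\mathcal U_0\subset\mathcal U$, and $\mathcal U_j\subset\mathcal U_{j-1}$ for $j\geq1$. Lemma \ref{lem3}, applied with $\eps_j,\eps_{j+1},\eta_j$ and $\mathcal F=\{u_0,\dots,u_j\}$, gives $T_{j+1}$ in the interior of $\mathcal U_j$, together with an $\eps_{j+1}$-model. The maps $T_j$ converge to some $T\in\mathcal D$, which belongs to every $\mathcal U_j$.

Let $x_j$ be any one of the sequences $\Delta(T_j)$, $W(u_i,T_j)$, $\varrho(H_j,a_j)$. By (2), (3) and (4), for all large $j$,
\[
(j+2)\,x_{j+1}\le(j+1)\,x_j+9(j+2)\,\eps_j .
\]
Hence $(j+1)x_j$ is bounded, and $x_j\to0$.

By Lemma \ref{lem2} and \eqref{usc}, $\operatorname{r}(T)=0$, so $T$ has rank one. By \eqref{usc} again, $W(u_i,T)=0$ for all $i$. It follows that $W(u,T)=0$ for every continuous $u$ of zero mean. Taking $\tau=0$ in the definition of $W$, we see that $T$ is uniquely ergodic. It is then minimal, since $\lambda$ has full support. By the mean ergodic theorem, every such $u$ is orthogonal to all eigenfunctions of $T$. So the eigenfunctions are constant, and $T$ is weakly mixing.

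It remains to prove rigidity. Put
\[
\gamma_j=\sup_{i\ge j}\big(\Delta(T_i)+\eta_i+7\eps_i\big),
\]
so that $\gamma_j\to0$. Iterating (1) and passing to the limit, we get for all $j$ and $l$
\[
D_T(m_l)\le\max\{D_{T_j}(m_l),\gamma_j\}+\sum_{i\ge j}\eps_i .
\]
Since $\Delta(T_j)\le\gamma_j$, this gives $\Delta(T)\le\gamma_j+2^{-j}$ for every $j$. Hence $\Delta(T)=0$, and $T$ is rigid along $\{m_l\}$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

\noindent\emph{Proof of (a).} Let $\Gamma$ be the closed subgroup of $\T^{r+1}$ generated by $(\alpha,\beta_1,\dots,\beta_r)$. By assumption, any integer relation $n\alpha+\sum q_i\beta_i\in\Z$ has $n=0$. By duality, $\Gamma$ contains $\T\times\{0\}$. So, for every $\eps>0$, the points $k\alpha$ with $\max_i\norm{k\beta_i}<\eps$ are dense in $\T$. An admissible sequence satisfies
\[
\limsup_{l\to\infty}\norm{m_lk\alpha}\le\max_i\norm{k\beta_i},
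\]
and $(\star)$ follows.

Suppose now that $\beta=\beta_i$ is irrational. By \cite[Theorem 2]{FT}, there are integers $m_l'$ with $\norm{m_l'\alpha}\to0$ such that $m'_l\theta$ is dense in $\T$ for every $\theta\notin\Q\alpha+\Q$. Choose integers $n_l\ge l+|m_l'|$ with
\[
n_l\equiv1\pmod{l!},\qquad\norm{n_l\alpha-\beta}<1/l .
\]
This is possible because $l!\,\alpha$ is irrational. Let $\{m_l\}$ be the increasing enumeration of all the numbers $n_l$ and $n_l+m_l'$. It is admissible.

Assume that $m_l\theta\to0$. Then $n_l\theta\to0$ and $m_l'\theta\to0$. The second limit implies $q\theta=k\alpha$ in $\T$ for some integers $q\ge1$ and $k$. The first then gives $k\beta=\lim n_lk\alpha=0$, so $k=0$ and $\theta$ is rational. Hence $n_l\theta=\theta$ for large $l$, and $\theta=0$. \hfill$\Box$

\medskip
\noindent\emph{Proof of (b).} There are integers $n\ne0$ and $q_1,\dots,q_r$ with $n\alpha=\sum q_i\beta_i$ in $\T$. For each $j\ge1$, choose integers $x_{i,j}\ge j$ with $\norm{x_{i,j}\alpha-\beta_i}<1/j$, and put
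\[
z_j=\sum_{i=1}^rq_ix_{i,j}-n .
\]
Then $\norm{z_j\alpha}\to0$. Choose also integers $y_j\ge j+|z_j|$ with $\norm{y_j\alpha-\beta_1}<1/j$. The increasing enumeration of all the numbers $x_{i,j}$, $y_j$ and $y_j+z_j$ is admissible.

Let $T$ be rigid along this sequence. Then $T^{z_j}=T^{y_j+z_j}T^{-y_j}$ and $T^{z_j+n}=\prod_iT^{q_ix_{i,j}}$ both tend strongly to the identity. Hence $T^n$ is the identity, and $T$ is not aperiodic. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{A} T. Adams, \emph{Tower multiplexing and slow weak mixing}, Colloq. Math. 138 (2015); arXiv:1301.0791.

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trudy Moskov. Mat. Ob\v{s}\v{c}. 23 (1970), 3--36.

\bibitem{BG} C. Badea and S. Grivaux, \emph{Kazhdan constants, continuous probability measures with large Fourier coefficients and rigidity sequences}, Comment. Math. Helv. 95 (2020), 99--127.

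\bibitem{BGM} C. Badea, S. Grivaux and \'E. Matheron, \emph{Rigidity sequences, Kazhdan sets and group topologies on the integers}, J. Anal. Math. 143 (2021); arXiv:1812.09014.

\bibitem{BK} S. Banerjee and P. Kunde, \emph{Real-analytic AbC constructions on the torus}, arXiv:1611.06621.

\bibitem{BJLR} V. Bergelson, A. del Junco, M. Lema\'nczyk and J. Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1103.0905.

\bibitem{FK} B. Fayad and A. Kanigowski, \emph{Rigidity times for a weakly mixing dynamical system which are not rigidity times for any irrational rotation}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1406.7518.

\bibitem{FS} B. Fayad and M. Saprykina, \emph{Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 339--364.

\bibitem{FT} B. Fayad and J.-P. Thouvenot, \emph{On the convergence to $0$ of $m_n\xi$ mod $1$}, Acta Arith. 165 (2014), 327--332.

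\bibitem{G} J. T. Griesmer, \emph{Recurrence, rigidity, and popular differences}, Ergodic Theory Dynam. Systems 39 (2019), 1299--1316.

\bibitem{J} A. del Junco, \emph{Transformations with discrete spectrum are stacking transformations}, Canad. J. Math. 28 (1976), 836--839.

\bibitem{K} P. Kunde, \emph{Uniform rigidity sequences for weak mixing diffeomorphisms on $\T^2$}, arXiv:1411.2638.

\end{thebibliography}

\end{document}
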